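\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem 4.1}
\theoremstyle{definition}
\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Pieri's formula]{A short proof of Pieri's formula
by deleting letters from a reduced word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that each coefficient in Pieri's formula for Schubert polynomials
counts the ways to delete at most one letter from each row of an explicit
reduced word. This proves the formula directly from the Leibniz rule,
without cancellation of terms and without Monk's formula.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials $P_w$ of Lascoux and Sch\"utzenberger \cite{ls}
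form a basis of $\mathbb Z[x_1,x_2,\dots]$; general references are
\cite{mac} and \cite{man}. Pieri's formula expands in this basis the
product of $P_w$ with a complete symmetric polynomial $h_m(x_1,\dots,x_r)$.
The formula first appeared in \cite{ls}. It has since been proved by
geometry \cite{so}, by induction from Monk's formula \cite{wi},
\cite[2.7.5]{man}, through the Fomin--Kirillov algebra \cite{po}, through
identities among structure constants \cite{bs}, and, by Kogan and Kumar
\cite{kk}, through an insertion algorithm for rc-graphs and its inverse.

The proof closest to ours is Liu's \cite[Section 3]{liu}. Liu introduces
the operators $s_i+\partial_i$, proves a positivity theorem for the
associated skew divided differences, and evaluates the resulting
expression on $h_m$. We take from that proof the use of a reduced word
adapted to the subgroup $S_r\times S_{n-r}$, the description of subwords by
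transpositions, and the uniqueness argument by cycles. The general method
of applying the Leibniz rule along a well chosen reduced word is older. It
gives Monk's formula \cite[(4.15)]{mac}, and Pragacz and Ratajski used it
for Pieri formulas on Grassmannians (see \cite{pr}). Moving a symmetric
factor past divided differences, as we do below, is also the mechanism
behind descent-cycling \cite{kn}.

The simplification made here is to replace the generating series of the
$h_m$ by $(1-x_{r+1})\cdots(1-x_n)$, using the usual relation between
complete and elementary symmetric polynomials, and then to hand one linear
factor to each row of the word. The Leibniz rule now produces exactly the
terms of the formula. No twisted or skew operators and no positivity
theorem are required, there are no cases to distinguish, and we never have
to decide when a transposition raises length by one. Unlike \cite{kk}, we
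do not construct a bijection between rc-graphs.

We prove the formula in the form given in \cite{kk}.

\begin{maintheorem}
For every permutation $w$ and all $r,m\geq 1$,
\[
P_wP_{\sigma[r,m]}=\sum P_{w'},
\]
where $w'$ runs over the permutations of length $l(w)+m$ that can be written
as $wt_{a_1b_1}\cdots t_{a_mb_m}$ with $a_1\leq\dots\leq a_m\leq r$, with
distinct $b_1,\dots,b_m>r$, and with
\[
w'(b_i)<w'(a_i)\ \text{ for all } i,\qquad
w'(b_i)<w'(b_j)\ \text{ whenever } i<j \text{ and } a_i=a_j.
\]
\end{maintheorem}

Here $\sigma[r,m]=[1,\dots,r-1,r+m,r,r+1,\dots]$, whose Schubert polynomial
is $h_m(x_1,\dots,x_r)$ \cite[(4.8)]{mac}. The inequality $w'(b_i)<w'(a_i)$
is left implicit in \cite{kk} when $a_i$ occurs only once; see
Remark~\ref{wording}.

Section 2 fixes notation and collects the standard facts we use. Section 3
contains the computation, and Section 4 reads off Pieri's formula from it.

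\section{Reduced words}

Permutations belong to $S_\infty=\bigcup S_n$. They are multiplied as
functions and written as lists of entries, $w=[w(1),w(2),\dots]$. Thus
multiplying on the right by the transposition $t_{ab}$ exchanges the entries
in positions $a$ and $b$. Put $s_i=t_{i,i+1}$, and let $l(w)$ be the number
of inversions of $w$. The \emph{product} of a word
$\mathbf i=i_1\dots i_p$ is $s_{i_1}\cdots s_{i_p}$. We write $R(w)$ for the
set of reduced words for $w$, that is, words with $l(w)$ letters and product
$w$.

Read from left to right, a word with product $u$ builds $u$ from the identity
by exchanges of adjacent entries. If a letter exchanges the entries $u(a)$
and $u(b)$, where $a<b$, we give it the \emph{label} $(a,b)$. Deleting this
letter makes the two entries trade roles from that point on. So it multiplies
the product on the left by $t_{u(a)u(b)}=ut_{ab}u^{-1}$, and it does not
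affect the exchanges made by earlier letters. Now delete several letters,
working from right to left, and let their labels in this order be
$(a_1,b_1),\dots,(a_m,b_m)$. The remaining word has product
\begin{equation}\label{delete}
ut_{a_mb_m}\cdots t_{a_1b_1}.
\end{equation}

The divided difference $\partial_i$ sends a polynomial or formal power series
$f$ to $(f-s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$.
Put $\partial_{\mathbf i}=\partial_{i_1}\cdots\partial_{i_p}$. In operator
identities, a series stands for multiplication by that series. From the
definition, $\partial_i$ commutes with every series symmetric in $x_i$ and
$x_{i+1}$, and
\begin{equation}\label{leibniz}
\partial_i\,(1-x_{i+1})=(1-x_i)\,\partial_i+1.
\end{equation}
These are the only cases of the Leibniz rule that we need.

We use the following basic properties of Schubert polynomials
\cite[Chapter IV]{mac}. The $P_w$, $w\in S_\infty$, form a basis of
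$\mathbb Z[x_1,x_2,\dots]$. Each $P_w$ is homogeneous of degree $l(w)$, and
$P_{\mathrm{id}}=1$. Finally, $\partial_iP_w$ equals $P_{ws_i}$ if
$l(ws_i)<l(w)$, and is zero otherwise. Writing $\eta$ for the operation of
taking the constant term, we get
\begin{equation}\label{dual}
\eta\,\partial_{\mathbf i}P_w=
\begin{cases}
1&\text{if }\mathbf i\in R(w),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, for any $\mathbf u\in R(u)$, the coefficient of $P_u$ in a
polynomial $f$ is $\eta\,\partial_{\mathbf u}f$.

\section{Deleting letters from a reduced word}

Fix $r$ and a permutation $u$, and choose $n>r$ with $u\in S_n$. An
\emph{$r$-inversion} of $u$ is a pair $(a,b)$ with $a\leq r<b$ and
$u(a)>u(b)$. Necessarily $b\leq n$. We abbreviate $h_m(x_1,\dots,x_r)$ to
$h_m$.

\begin{construction}
Sort the entries $u(r+1),\dots,u(n)$ as $v_{r+1}<\dots<v_n$, so that
$v_j\leq j$. For $r<j\leq n$, the \emph{row} $C_j$ is the word of consecutive
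letters
\[
C_j=v_j,\ v_j+1,\ \dots,\ j-1,
\]
which is empty if $v_j=j$.
\end{construction}

Our aim in this section is the following count.

\begin{theorem}\label{count}
Suppose $l(u)=l(w)+m$. The coefficient of $P_u$ in $h_mP_w$ is the number of
sequences $(a_1,b_1),\dots,(a_m,b_m)$ of $r$-inversions of $u$ such that
\[
u(b_1)<\dots<u(b_m)\qquad\text{and}\qquad u=wt_{a_1b_1}\cdots t_{a_mb_m}.
\]
\end{theorem}

The proof rests on two lemmas. The first completes the rows to a reduced
word for $u$, and the second applies the Leibniz rule along that word.

\begin{lemma}\label{word}
There is a reduced word $\mathbf u=C_nC_{n-1}\cdots C_{r+1}\,\mathbf z$ for
$u$ in which the letters of $\mathbf z$ are less than $n$ and different from
$r$. If $v_j=u(b)$, the labels of the letters of $C_j$ are the $r$-inversions
with second coordinate $b$, each occurring once.
\end{lemma}

\begin{proof}
Starting from the identity, move $v_n$ right to position $n$, then $v_{n-1}$
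right to position $n-1$, and so on down to $v_{r+1}$. When the turn of $v_j$
comes, only larger entries have been moved in this way, so $v_j$ is still in
position $v_j$. Its move is therefore the word $C_j$. The entries it passes
are those larger than $v_j$ other than $v_{j+1},\dots,v_n$, that is, the
entries $u(a)>v_j$ with $a\leq r$. This gives the labels.

After these moves, the first $r$ positions and the last $n-r$ positions each
hold the same entries as in $u$, in increasing order. Let $\mathbf z$
rearrange the two blocks into $u$ by adjacent exchanges that each create an
inversion (sort the blocks of $u$ and reverse the steps). Every letter of
$\mathbf u$ then creates an inversion, so $\mathbf u$ is reduced.
\end{proof}

\begin{lemma}\label{key}
Let $H=\sum_{k\geq0}h_k$. For every polynomial $f$,
\[
\eta\,\partial_{\mathbf u}(Hf)=\sum_{\mathbf d}\eta\,\partial_{\mathbf d}f,
\]
with one term for each way of forming a word $\mathbf d$ from $\mathbf u$ by
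deleting at most one letter from each row, and none from $\mathbf z$.
\end{lemma}

\begin{proof}
We have $H=\prod_{a\leq r}(1-x_a)^{-1}=GE$, where
\[
G=\prod_{j=1}^n(1-x_j)^{-1},\qquad E=\prod_{j=r+1}^n(1-x_j).
\]
The series $G$ commutes with $\partial_{\mathbf u}$ and has constant term $1$,
so we may replace $H$ by $E$. Now $E$ commutes with $\partial_{\mathbf z}$,
and $1-x_j$ commutes with $\partial_{C_k}$ for $k<j$. Hence
\begin{equation}\label{deal}
\partial_{\mathbf u}E=\bigl[\partial_{C_n}(1-x_n)\bigr]\cdots
\bigl[\partial_{C_{r+1}}(1-x_{r+1})\bigr]\,\partial_{\mathbf z}.
\end{equation}
Applying \eqref{leibniz} to the letters $j-1,j-2,\dots,v_j$ in turn gives
\[
\partial_{C_j}(1-x_j)=(1-x_{v_j})\,\partial_{C_j}+\sum_{C}\partial_{C},
\]
where $C$ runs over the words obtained from $C_j$ by deleting one letter.
Substitute this in \eqref{deal} and expand. All letters in the rows to the
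left of $C_j$ are greater than $v_j$. So each factor $1-x_{v_j}$ commutes to
the far left, where $\eta$ replaces it by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Take $f=P_w$ in Lemma \ref{key}. For reasons of degree, the left side is
$\eta\,\partial_{\mathbf u}(h_mP_w)$, the coefficient we want. By
\eqref{dual}, the right side counts the ways to delete $m$ letters from
distinct rows so that the remaining word has product $w$. List the labels of
the deleted letters from right to left. By Lemma \ref{word}, the possible
lists are exactly the sequences of $m$ $r$-inversions with
$u(b_1)<\dots<u(b_m)$, each arising once. By \eqref{delete}, the remaining
word has product $w$ if and only if $u=wt_{a_1b_1}\cdots t_{a_mb_m}$.
\end{proof}

\begin{remark}
For example, let $r=2$ and $u=[4,2,3,1]$. Then $C_4=3$, $C_3=12$, and we may
take $\mathbf z=13$. The three letters in the rows have labels $(1,3)$,
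$(2,4)$, $(1,4)$. Deleting one letter from each row leaves either $113$, which
is not reduced, or $213$, a reduced word for $[3,1,4,2]$. So $P_u$ occurs in
$h_2P_w$ only for $w=[3,1,4,2]=ut_{13}t_{24}$, and there with coefficient
$1$.
\end{remark}

\section{Proof of Pieri's formula}

It remains to put the transpositions of Theorem \ref{count} in a different
order, and to observe that they are determined by $w$ and $u$.

\begin{theorem}\label{pieri}
For every permutation $w$ and all $r,m\geq 1$,
\[
P_wP_{\sigma[r,m]}=\sum P_{w'},
\]
where $w'$ runs over the permutations of length $l(w)+m$ that can be written
as $wt_{a_1b_1}\cdots t_{a_mb_m}$ with $a_1\leq\dots\leq a_m\leq r$, with
distinct $b_1,\dots,b_m>r$, and with
\[
w'(b_i)<w'(a_i)\ \text{ for all } i,\qquad
w'(b_i)<w'(b_j)\ \text{ whenever } i<j \text{ and } a_i=a_j.
\]
\end{theorem}

\begin{proof}
By homogeneity we need only consider $u=w'$ of length $l(w)+m$. Let $T$ be a
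set of $m$ $r$-inversions $(a,b)$ of $u$ with distinct second coordinates.
Theorem \ref{count} lists such a set by increasing $u(b)$. The present
theorem lists it by increasing $a$, breaking ties by increasing $u(b)$.
Transpositions from $T$ with different $a$ are disjoint and so commute.
Hence the two lists have the same product $\pi_T$, and the coefficient of
$P_u$ is the number of sets $T$ with $\pi_T=w^{-1}u$.

The transpositions with a given $a$ multiply to a cycle on $a$ and its
partners $b$, and these cycles are disjoint. Thus $T$ consists of all pairs
$a\leq r<b$ that lie in a common cycle of $\pi_T$. So at most one $T$ has
$\pi_T=w^{-1}u$, and there is one exactly when $u$ appears in the sum.
\end{proof}

\begin{remark}\label{wording}
In \cite{kk} the inequalities are printed as $w'(b_i)<w'(b_j)<w'(a_i)$ for
$i<j$ with $a_i=a_j$. This agrees with our condition for every index $a$ that
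is repeated. For an index $a_i$ occurring once, $w'(b_i)<w'(a_i)$ has to be
understood, since the formula is false without it. Indeed, take $r=m=2$,
$w=[1,4,2,3]$ and $w'=wt_{14}t_{23}=[3,2,4,1]$, so that $l(w')=l(w)+2$. The
product $P_wP_{\sigma[2,2]}=h_2(x_1,x_2)^2$ is killed by $\partial_3$, while
$w'$ has a reduced word ending in $3$. Hence $P_{w'}$ does not occur in it.
\end{remark}

We finish with the formulations by cycles \cite{ls} and by chains \cite{so}.

\begin{theorem}
Either of the following conditions on a permutation $w'$ of length $l(w)+m$
describes the terms of the sum in Theorem \ref{pieri}.
\begin{enumerate}
\item We have $w'=w\zeta_1\cdots\zeta_p$ for disjoint cycles $\zeta_k$ whose
lengths add up to $m+p$. Each $\zeta_k$ moves exactly one index $a\leq r$,
and this $a$ is the only index with $w(a)<w\zeta_k(a)$.
\item We have $w'=wt_{a_1b_1}\cdots t_{a_mb_m}$ with $a_i\leq r<b_i$ and
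distinct $b_i$, and each successive transposition raises the length by one.
\end{enumerate}
\end{theorem}

\begin{proof}
A cycle that moves exactly one index $a\leq r$ is uniquely of the form
$t_{ac_1}\cdots t_{ac_q}$ with distinct $c_i>r$. Grouping transpositions by
$a$, we see that in all three descriptions $w^{-1}w'$ is a product of disjoint
cycles of this form, with $m$ transpositions in all. For each such cycle,
\[
\bigl(w'(c_1),\dots,w'(c_q),w'(a)\bigr)=\bigl(w(a),w(c_1),\dots,w(c_q)\bigr).
\]
The inequalities in Theorem \ref{pieri} say that each of these lists
increases. Equivalently, $w'(c_i)<w(c_i)$ for all $i$, which forces
$w'(a)>w(a)$; this is (1). Equivalently again, each transposition moves a
larger entry into position $a$, that is, raises the length. Since
$l(w')=l(w)+m$, this is (2).
\end{proof}

\end{document}
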